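# Identification of a non-Gaussian vector autoregression from its stationary distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a first-order vector autoregression whose innovations have independent non-Gaussian coordinates, when each copy of the system is observed only once, at equilibrium. This model is used to infer regulatory networks from destructive measurements. The transition matrix is known to be generically identifiable for acyclic networks, and locally identifiable in the presence of feedback loops. We prove that the stationary law determines the matrix globally, up to the symmetries of the network. The conditions are explicit and hold for almost every stable matrix on any connected graph with self-loops. The graph is unknown, and only a moment of some positive order is required. The proof writes the law of the innovations as a ratio of Fourier transforms of the stationary law. The main difficulty is to extend the Kagan–Linnik–Rao uniqueness theorem to the infinite sums that result. We also prove generic identifiability from finitely many cumulants and construct a consistent estimator.

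## 1 Introduction

We consider $d\ge 2$ interacting quantities, collected in a vector $X_t$ that evolves according to

$$X_t=AX_{t-1}+\varepsilon_t. \tag{1.1}$$

The matrix $A$ is stable, that is, its spectral radius is smaller than 1. The innovations $\varepsilon_t$ are i.i.d. and have independent coordinates. The entry $A_{ij}$ is the direct effect of quantity $j$ on quantity $i$. The nonzero entries define a directed graph, which may contain cycles. We observe independent copies of the system, each at a single time and at equilibrium, and we ask whether such data determine $A$.

The question comes from the study of gene regulation. Sequencing destroys the cell, so no trajectory is available, and feedback loops are common. Young, Yeung and Raftery [18] proposed (1.1) in this setting, with Gaussian innovations. The covariance is then the only information, and identification requires a known noise covariance and restrictions on the zeros and signs of $A$. The continuous-time analogue was studied by Varando and Hansen [17] and Dettling et al. [3], and with non-Gaussian noise by Recke and Hansen [15]. There the stationary equation is linear in the unknown matrix, which is not the case for (1.1).

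The closest work is that of Recke, Lumpp, Kushnerchuk, Oldekop, Li, Coons and Robeva [16]. They take non-Gaussian innovations and a known graph with all self-loops, and use cumulants of order at most four. For acyclic graphs they prove generic identifiability. For general graphs without isolated nodes they prove local identifiability, meaning that generically only finitely many matrices fit the cumulants. Their results leave uniqueness open for graphs with cycles. Luo and Robeva [11] study the recovery of the graph itself, also through higher-order cumulants.

In static linear models, such questions are settled by the uniqueness theorem of Kagan, Linnik and Rao [8, Chapter 10], on which independent component analysis rests [2, 4]. That theorem concerns finitely many independent summands. This is enough when two time points of (1.1) are observed jointly [6], but the stationary law involves infinitely many summands. Ramachandran [14] treats infinite sums in the different problem of the independence of two linear forms.

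Our starting point is an idea that Hoang, Pham Ngoc, Rivoirard and Tran [7] used to estimate the division kernel of a cell population. They take the transform of the stationary equation and obtain the unknown kernel as a ratio of transforms of the stationary law. They control the denominator by iterating a relation between the values of the transform at shifted arguments. In (1.1), the characteristic function of the innovation is the ratio $\varphi(u)/\varphi(A^\top u)$, where $\varphi$ is that of the stationary law. Here the shift $u\mapsto A^\top u$ is itself the unknown, and we determine all the shifts for which the ratio factorizes. This gives the following results.

- For every stable $A$, the stationary law determines the lines spanned by the columns of all the powers of $A$ (Theorem 1).
- Under explicit conditions that allow cycles, it determines $A$ up to the symmetries of the weighted graph, and this ambiguity cannot be reduced in general (Theorem 2). For almost every $A$, only a global sign remains.
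- On every connected graph with self-loops, $A$ is generically identifiable from finitely many cumulants (Theorem 3).

To our knowledge, Theorem 2 is the first identification result for this problem that applies to a given matrix with cycles and does not require cumulants to exist.

Section 2 presents the model. Section 3 states the results on identification and estimation. Section 4 discusses the assumptions through examples, and Section 5 concludes. The proofs are in the Appendix.

**Notation.** The canonical basis is $e_1,\dots,e_d$. A line is a one-dimensional subspace, $[x]$ is the line spanned by $x\neq0$, and the axes are the lines $[e_j]$. We fix a unit vector $v_\ell$ on each line $\ell$.

Given $\delta\in(0,1]$, $\mathcal F$ is the space of continuous functions $f:\mathbb R\to\mathbb C$ with $|f(t)|\le C|t|^\delta$ for some $C$. A function with these properties near 0 is regarded as an element of $\mathcal F$ after multiplication by a cutoff. We write $f\equiv g$ if $f-g$ is a polynomial in a neighbourhood of 0. Constants count as Gaussian variables.

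## 2 Autoregressive model

The graph of $A$ has an edge $j\to i$ when $A_{ij}\ne0$. It is called connected if it is so when orientations are ignored. A node $j$ is a *sink* if $Ae_j\in\mathbb Re_j$, and $J$ denotes the set of the other nodes. Let $\varphi_j$ be the characteristic function of the $j$-th coordinate of the innovation, and let $\psi_j=\log\varphi_j$ near 0.

**Assumption 1.** No coordinate of $\varepsilon_0$ is Gaussian, and $\mathbb E|\varepsilon_0|^\delta<\infty$ for some $\delta\in(0,1]$.

This allows discrete laws, laws with infinite mean, and characteristic functions with zeros.

**Proposition 1.** *Under Assumption 1, the unique stationary law of (1.1) is that of $X=\sum_{k\ge0}A^k\varepsilon_k$, and $\mathbb E|X|^\delta<\infty$. Its characteristic function satisfies*

$$\varphi(u)=\varphi(A^\top u)\prod_{j=1}^d\varphi_j(u_j),\qquad u\in\mathbb R^d. \tag{2.1}$$

*Near the origin $\varphi$ does not vanish, $K=\log\varphi$ is $O(|u|^\delta)$, $\psi_j\in\mathcal F$, and*

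$$K(u)=\sum_{j=1}^d\sum_{k\ge0}\psi_j(\langle u,A^ke_j\rangle). \tag{2.2}$$

## 3 Identification and estimation of the transition matrix

### 3.1 Procedure and assumptions

#### 3.1.1 Principle

By (2.1), the ratio $\varphi(u)/\varphi(A^\top u)$ is a product of functions of one coordinate. This property involves only $A$ and the observable law.

**Definition 1.** A stable matrix $B$ is *admissible* if, near the origin,

$$K(u)-K(B^\top u)=\sum_{j=1}^d\chi_j(u_j),\qquad\text{where }\ \chi_j(t)=K(te_j)-K(tB^\top e_j). \tag{3.1}$$

Suppose that another model (1.1), with stable matrix $B$ and innovation $\eta$ with independent coordinates, has the same stationary law. Then $B$ is admissible, and $\chi_j$ is the logarithm of the characteristic function of $\eta_j$. We call $(B,\eta)$ a *competing model*.

For any admissible $B$ we have $\chi_j\in\mathcal F$. Iterating (3.1) gives a second expansion near the origin:

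$$K(u)=\sum_{j=1}^d\sum_{k\ge0}\chi_j(\langle u,B^ke_j\rangle). \tag{3.2}$$

The problem is to compare (2.2) with (3.2).

#### 3.1.2 Assumptions on $A$

**Assumption 2.**

1. The graph of $A$ is connected.
2. The matrix $A$ is invertible and, for every $k\ge1$, each complex eigenspace of $A^k$ has dimension one.
3. No column $Ae_j$ is a multiple of a vector $e_i$ with $i\neq j$.

Condition (2) says that the eigenvalues are nonzero, that each has a single Jordan block, and that no ratio of distinct eigenvalues is a root of unity. Condition (3) holds when all self-loops are present.

A matrix is *monomial* if $Pe_j=\gamma_je_{\pi(j)}$ for a permutation $\pi$ and nonzero reals $\gamma_j$. The symmetries of the weighted graph form the set

$$\mathcal G(A)=\{P\text{ monomial and of finite order}:\ PA=AP\}.$$

It always contains $\pm I$.

#### 3.1.3 Decomposition along lines

Let $\mathcal L(A)$ be the set of the lines $[A^ke_j]$, for $k\ge0$ and $A^ke_j\neq0$. We group the terms of (2.2) by line:

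$$K^A_\ell(t)=\sum_{(j,k):\,A^ke_j\in\ell}\psi_j\big(\langle A^ke_j,v_\ell\rangle\,t\big).$$

We define $\mathcal L(B)$ and $K^B_\ell$ from (3.2) in the same way. The classical argument would now remove all lines but one by finite differences. Here there are in general infinitely many lines, and we use the following result instead.

**Proposition 2.** *Let $\mathcal L$ be a finite or countable set of lines, and let $F_\ell\in\mathcal F$ for $\ell\in\mathcal L$. Suppose that there are $f_1,\dots,f_m\in\mathcal F$ such that, for all but finitely many $\ell$,*

$$F_\ell(t)=f_i(\alpha_\ell t)-f_j(\beta_\ell t), \tag{3.3}$$

*where $i,j$ depend on $\ell$, the numbers $\alpha_\ell,\beta_\ell$ are real, and $\sum_\ell(|\alpha_\ell|^\delta+|\beta_\ell|^\delta)<\infty$. If $\sum_\ell F_\ell(\langle u,v_\ell\rangle)=0$ near the origin, then $F_\ell\equiv0$ for every $\ell$.*

For finite $\mathcal L$, this is the lemma behind the theorem of [8]. In the infinite case, we test the equation against polynomials of high degree that nearly isolate one line. What remains is a multiplicative convolution equation in the scale variable, which we solve by contraction.

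### 3.2 Study of identifiability

#### 3.2.1 Identification from the stationary law

The first result holds for every stable matrix.

**Theorem 1.** *Under Assumption 1, let $B$ be admissible. Then $K^A_\ell\equiv K^B_\ell$ for every line $\ell$, and $K^A_\ell\not\equiv0$ if and only if $\ell\in\mathcal L(A)$. In particular, $\mathcal L(B)=\mathcal L(A)$ for every competing model whose innovation has no Gaussian coordinate.*

The next theorem is our main result.

**Theorem 2.** *Under Assumptions 1 and 2, let $B$ be admissible.*

*(i) The matrices $A$ and $B$ commute, and $B^b=A^a$ for some positive integers $a$ and $b$.*

*(ii) Suppose that $B$ comes from a competing model whose innovation has no Gaussian coordinate, or that $B$ satisfies condition (3). Then*

$$B=AP\quad\text{for some }P\in\mathcal G(A).$$

*Moreover, if $Pe_j=\gamma_je_{\pi(j)}$, then $\psi_{\pi(j)}\equiv\psi_j(\gamma_j\,\cdot)$ for every $j\in J$.*

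*(iii) Conversely, $\mathcal G(A)$ is a finite group. There is an innovation law satisfying Assumption 1 for which all the matrices $AP$, $P\in\mathcal G(A)$, give the same stationary law.*

Nothing is assumed about the spectrum or the connectivity of $B$.

**Corollary 1.** *In the setting of Theorem 2(ii), suppose that the diagonal entries of $A$ are distinct. Then $B=\pm A$, so the graph is identified. If also $\operatorname{Im}\psi_j\not\equiv0$ for some $j\in J$, then $B=A$.*

*For every connected graph with all self-loops, Lebesgue-almost every stable matrix supported on that graph satisfies Assumption 2 and has distinct diagonal entries.*

The condition on $\operatorname{Im}\psi_j$ holds, for instance, for Gamma and Poisson laws. When the innovations are symmetric, $A$ and $-A$ give the same stationary law.

**Remark 1.** Disconnected graphs reduce to connected ones. Suppose that both models have all self-loops and no Gaussian coordinate. The connected components form the finest partition of the nodes such that the support of each line of $\mathcal L(A)$ lies in a single class. By Theorem 1 the two models have the same components. Each component is an autoregression, and Theorem 2 applies to those with at least two nodes that satisfy condition (2).

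#### 3.2.2 Identification from finitely many cumulants

Let $\omega^{(r)}_j$ be the cumulant of order $r$ of the $j$-th coordinate of the innovation, when it exists. The cumulant tensor of order $r$ of $X$ is

$$T_r=\sum_j\omega_j^{(r)}T_{r,j},\qquad T_{r,j}=\sum_{k\ge0}(A^ke_j)^{\otimes r}=(I-A^{\otimes r})^{-1}e_j^{\otimes r}.$$

If a model with matrix $B$ has the same tensor, then $T_r-B^{\otimes r}T_r$ is diagonal. The following result is stated in the algebraic framework of [16].

**Theorem 3.** *Let $G$ be a connected graph on $d\ge2$ nodes with all self-loops, and let $\mathbb R^G$ be the space of matrices supported on $G$. There are an integer $R$ and a proper algebraic subset $\mathcal N$ of $\mathbb R^G\times(\mathbb R^d)^{R-1}$ with the following property. If $A$ is stable and $(A,\omega^{(2)},\dots,\omega^{(R)})\notin\mathcal N$, then $A$ is the only stable matrix $B$, on any graph, such that $T_r-B^{\otimes r}T_r$ is diagonal for $2\le r\le R$.*

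Applied to each component, this gives generic identifiability for all the graphs with self-loops and no isolated node, for which [16] obtains local identifiability. The order $R$ is not explicit, whereas [16] uses orders up to four.

### 3.3 Estimator of $A$ and consistency

Let $\hat\varphi_n$ be the empirical characteristic function of $n$ independent observations from the stationary law. We clear the denominators in the factorization of $\varphi(u)/\varphi(B^\top u)$. This gives a contrast similar to those used in independent component analysis [1]:

$$\mathcal C_n(B)=\int_{|u|\le1}\Big|\hat\varphi_n(u)\prod_j\hat\varphi_n(u_jB^\top e_j)-\hat\varphi_n(B^\top u)\prod_j\hat\varphi_n(u_je_j)\Big|^2du.$$

**Definition 2.** Let $\Theta$ be a compact set of stable matrices with positive diagonal entries. The estimator $\hat A_n$ is a minimizer of $\mathcal C_n$ on $\Theta$. As in [7, 12], the law of the innovation is estimated by a truncated ratio:

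$$\hat\varphi_{j,n}(t)=\frac{\hat\varphi_n(te_j)}{\hat\varphi_n(t\hat A_n^\top e_j)}\,\mathbf 1\big\{|\hat\varphi_n(t\hat A_n^\top e_j)|\ge n^{-1/2}\big\}.$$

**Proposition 3.** *Under Assumptions 1 and 2, suppose that $A\in\Theta$ has distinct diagonal entries. Then, almost surely, $\hat A_n\to A$, and $\hat\varphi_{j,n}(t)\to\varphi_j(t)$ at every $t$ such that $\varphi(tA^\top e_j)\ne0$.*

## 4 Examples

### 4.1 A feedback loop

Let $d=2$, and let $A$ be stable, with positive entries and positive determinant. Its eigenvalues are distinct and positive, so Assumption 2 holds. If $A_{11}\ne A_{22}$, the stationary law determines $A$ up to sign, for all innovations satisfying Assumption 1.

If instead $A=\begin{pmatrix}a&b\\b&a\end{pmatrix}$, the exchange of coordinates belongs to $\mathcal G(A)$. When the two coordinates of the innovation have the same law, $A$ cannot be distinguished from $\begin{pmatrix}b&a\\a&b\end{pmatrix}$.

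### 4.2 Role of the assumptions

None of the three conditions of Assumption 2 can be omitted from Theorem 2(ii), and neither can the hypothesis on $B$.

*Condition (1).* If $A$ is diagonal, then $X$ has independent coordinates, and $(0,X)$ is a competing model.

*Condition (2).* Let $A$ be $1/2$ times the rotation of angle $\pi/4$, and let the coordinates of the innovation be i.i.d. and symmetric. This rotation normalizes the group of signed permutations, so the law of $X$ is invariant under that group. Hence $B=A\operatorname{diag}(1,-1)$ gives the same stationary law, although $\operatorname{diag}(1,-1)$ does not commute with $A$.

*Condition (3).* In $\mathbb R^3$, put $x=e_1-e_2+e_3$, $y=e_2+e_3$ and $z=e_2-e_3$. Define

$$Ax=\tfrac12y,\quad Ay=y-\tfrac38x,\quad Az=\tfrac12z,\qquad Px=x,\quad Py=y,\quad Pz=-z.$$

The eigenvalues of $A$ are $1/4$, $1/2$ and $3/4$, and its graph is connected. The matrix $P$ commutes with $A$, exchanges $e_2$ and $e_3$, and is not monomial. With $B=AP$, we have $Ae_1=e_2$ and $Be_1=e_3$.

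Take Poisson innovations with means $(1,1,2)$ for $A$ and $(1,2,1)$ for $B$. Both stationary laws are that of $\xi e_1+\sum_kA^k(\zeta_ke_2+\zeta_k'e_3)$. Here all the variables are independent and Poisson, $\xi$ has mean 1, and the others have mean 2.

*The hypothesis on $B$.* Let $B=\begin{pmatrix}0&-3/16\\1&1\end{pmatrix}$. Then $A=B^2$ satisfies Assumption 2. For i.i.d. variables $\xi,\xi'$, the matrix $A$ with innovation $(\xi,\xi')$ and the matrix $B$ with innovation $(\xi,0)$ give the same stationary law.

## 5 Conclusion

With non-Gaussian innovations, equilibrium data determine a linear network with feedback, up to its symmetries. The ratio formula reduces the question to the comparison of two infinite sums of functions of linear forms. These sums can be compared line by line because their terms are dilates of finitely many functions.

Three questions remain open. We do not know whether $R=4$ suffices in Theorem 3. Our contraction argument uses a moment of positive order, whereas a logarithmic moment is enough for the stationary law to exist. Finally, Proposition 3 gives no rate of convergence.

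# Appendix

We use the following classical results.

- **Marcinkiewicz and Cramér** (see [8]). If a characteristic function is the exponential of a polynomial near 0, the law is Gaussian. If a sum of two independent variables is Gaussian, so are both summands.
- **Skolem–Mahler–Lech** [9]. If a complex linear recurrence sequence has infinitely many zeros, it vanishes on an infinite arithmetic progression.

## A Proof of Propositions 1 and 2

**Proof of Proposition 1.** The norms $\|A^k\|$ decay geometrically, so $\mathbb E\sum_k|A^k\varepsilon_k|^\delta<\infty$. Hence the series defining $X$ converges, $\mathbb E|X|^\delta<\infty$, and the law of $X$ is stationary. Every stationary law satisfies (2.1), and iterating this equation gives uniqueness and (2.2). The bounds near 0 follow from $|e^{ix}-1|\le2|x|^\delta$. ∎

**Proof of Proposition 2.** Let $s_0>0$ be such that $\sum_\ell F_\ell(\langle u,v_\ell\rangle)=0$ for $|u|\le s_0$. The series converges uniformly on this ball.

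*Step 1: a test identity.* For $f\in\mathcal F$, $r\ge1$ and $s\in\mathbb R$, put

$$c_rf(s)=\int_{-1}^1f(st)\,\frac{d^r}{dt^r}(1-t^2)^{r+(d-1)/2}\,dt.$$

Then $|c_rf(s)|\le C_{r,f}|s|^\delta$, $|c_rf(-s)|=|c_rf(s)|$, and $c_r[f(\gamma\,\cdot)](s)=c_rf(\gamma s)$.

By Rodrigues' formula, $c_rf(s)$ is a nonzero multiple of the $r$-th coefficient of $f(s\,\cdot)$ in the orthogonal polynomials for the weight $(1-t^2)^{(d-1)/2}$. These polynomials are complete. So if $c_rf(s_0)=0$ for all large $r$, then $f\equiv0$.

Let $q$ be a homogeneous polynomial of degree $r$ on $\mathbb R^d$, and let $|v|=1$. We claim that

$$\int_{|u|\le1}f(s\langle u,v\rangle)\,q(\partial)\big[(1-|u|^2)^r\big]\,du=\kappa_r\,q(v)\,c_rf(s), \tag{A.1}$$

where $\kappa_r>0$ is the integral of $(1-|y|^2)^r$ over the unit ball of $\mathbb R^{d-1}$. Identities of this kind are classical in tomography and ridge approximation [10, 13].

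If $f$ is a polynomial, we integrate by parts $r$ times, with no boundary terms, and then integrate over the directions orthogonal to $v$. The left side becomes

$$(-s)^rq(v)\,\kappa_r\int_{-1}^1f^{(r)}(st)(1-t^2)^{r+(d-1)/2}dt.$$

Integrating by parts in $t$ gives (A.1). The general case follows by uniform approximation.

Applying (A.1) to each term of the series, we obtain

$$\sum_\ell q(v_\ell)\,c_rF_\ell(s)=0,\qquad 0<s\le s_0. \tag{A.2}$$

*Step 2: finitely many lines generate all the others.* Given a finite set $\mathcal L_0\subset\mathcal L$, say that a function $g$ has *cost at most $c$* if

$$g(t)=\sum_\nu\pm F_{\ell_\nu}(\gamma_\nu t),\qquad \ell_\nu\in\mathcal L_0,\qquad\sum_\nu|\gamma_\nu|^\delta\le c,$$

where the sum is finite or countable. Costs add under sums, and dilation by $\gamma$ multiplies the cost by $|\gamma|^\delta$. We construct $\mathcal L_0$ and a constant $C$ such that

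$$F_\ell\ \text{ has cost at most }\ C(|\alpha_\ell|^\delta+|\beta_\ell|^\delta)\quad\text{for every }\ell\notin\mathcal L_0. \tag{A.3}$$

First put in $\mathcal L_0$ the lines for which (3.3) fails, and discard those with $\alpha_\ell=\beta_\ell=0$. Add the zero function to the list $f_1,\dots,f_m$. If $\beta_\ell=0$, replace the second term of (3.3) by the zero function evaluated at $\alpha_\ell t$, and proceed symmetrically if $\alpha_\ell=0$. We may thus assume that $\alpha_\ell\beta_\ell\neq0$.

Regard each line satisfying (3.3) as an edge between $i$ and $j$. This defines a multigraph, possibly with loops, on finitely many vertices. Choose a spanning forest and add its lines to $\mathcal L_0$.

Fix a component and a root $\rho$ in it. Solving (3.3) along the tree gives, for each vertex $i$ of the component,

$$f_i(t)=f_\rho(\sigma_it)+h_i(t),$$

with $\sigma_i\ne0$ and $h_i$ of finite cost. Hence, for every edge $\ell$ of the component,

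$$F_\ell(t)=\big[f_\rho(\alpha_\ell\sigma_it)-f_\rho(\beta_\ell\sigma_jt)\big]+h_i(\alpha_\ell t)-h_j(\beta_\ell t). \tag{A.4}$$

It remains to bound the cost of the bracket. Put $\lambda_\ell=\beta_\ell\sigma_j/(\alpha_\ell\sigma_i)$. There are three cases.

- Some edge of the component has $|\lambda_\ell|\ne1$. Add it to $\mathcal L_0$. By (A.4), the function $g(t)=f_\rho(t)-f_\rho(\lambda t)$ has finite cost, where $\lambda=\lambda_\ell^{\pm1}$ and $|\lambda|<1$. Then $f_\rho(t)=\sum_{k\ge0}g(\lambda^kt)$ has finite cost as well.
- All the $\lambda_\ell$ equal $\pm1$, and one of them equals $-1$. Add that edge to $\mathcal L_0$. Then $g(t)=f_\rho(t)-f_\rho(-t)$ has finite cost, and each bracket is either 0 or $g(\alpha_\ell\sigma_it)$.
- All the $\lambda_\ell$ equal 1. Then all the brackets vanish.

In each case (A.3) holds on the component. There are finitely many components, so (A.3) is proved. It remains true when $\mathcal L_0$ is enlarged, so we may include in $\mathcal L_0$ any prescribed line.

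*Step 3: contraction.* By (A.3), there is a finite set $\mathcal L_1\supset\mathcal L_0$ such that the $F_\ell$ with $\ell\notin\mathcal L_1$ have total cost at most $1/4$. In particular, all the dilations $\gamma_\nu$ involved satisfy $|\gamma_\nu|\le1$. Put

$$N_r=\max_{\ell\in\mathcal L_0}\ \sup_{0<s\le s_0}s^{-\delta}|c_rF_\ell(s)|<\infty.$$

Then

$$\sum_{\ell\notin\mathcal L_1}|c_rF_\ell(s)|\le\tfrac14N_r\,s^\delta,\qquad0<s\le s_0. \tag{A.5}$$

Fix $\ell_0\in\mathcal L_0$ and write $v=v_{\ell_0}$. Let $Q$ be a product of $p$ linear forms such that $Q(v)=1$ and $Q$ vanishes on the other lines of $\mathcal L_1$. For $r\geq p$, set

$$q(x)=Q(x)\langle x,v\rangle^{r-p}.$$

On the unit sphere, $|Q|\le2$ in a neighbourhood of $\pm v$. Outside this neighbourhood, $\langle x,v\rangle^{r-p}$ tends to 0 uniformly. Thus $|q|\le2$ on the sphere for all large $r$.

With this $q$, (A.2) and (A.5) give $|c_rF_{\ell_0}(s)|\le\frac12N_rs^\delta$ for $0<s\le s_0$. Since $\mathcal L_0$ is finite, $N_r\le N_r/2$ for all large $r$, so $N_r=0$. By Step 1, $F_\ell\equiv0$ for every $\ell\in\mathcal L_0$. As $\mathcal L_0$ may contain any prescribed line, the proof is complete. ∎

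## B Proof of Theorem 1

**Lemma 1.** *Let $B$ be any admissible matrix, for instance $A$. There are finitely many pairs $(w_i,f_i)\in\mathbb R^d\times\mathcal F$, called the tails of $B$, with the following properties.*

*(a) The lines $[B^kw_i]$, for all $i$ and $k\ge0$, are well defined and pairwise distinct. They include all but finitely many lines of $\mathcal L(B)$.*

*(b) If $\ell=[B^kw_i]$, then $K^B_\ell(t)=f_i(\langle B^kw_i,v_\ell\rangle t)$.*

*(c) If the lines $[B^ke_j]$, $k\geq0$, are well defined and distinct, then some $w_i$ is a nonzero multiple of some $B^ke_j$.*

*Proof.* Call $j$ wandering if it satisfies the hypothesis of (c). Otherwise the sequence $B^ke_j$ reaches 0 or returns to a line already visited, so it meets only finitely many lines.

Two sequences of lines that meet coincide afterwards, up to a shift. So a wandering sequence never meets a non-wandering one, and meeting is an equivalence relation on the wandering nodes.

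In each class, choose a line $[w]$ common to all the sequences, and write $B^{k_j}e_j=\gamma_jw$ for $j$ in the class. The terms of (3.2) carried by $[B^kw]$ are exactly those with indices $(j,k+k_j)$, $j$ in the class. We therefore take $f(t)=\sum_j\chi_j(\gamma_jt)$, summed over the class. ∎

**Proof of Theorem 1.** Put $F_\ell=K^A_\ell-K^B_\ell$ for $\ell\in\mathcal L(A)\cup\mathcal L(B)$. By (2.2) and (3.2), $\sum_\ell F_\ell(\langle u,v_\ell\rangle)=0$ near the origin.

By Lemma 1, all but finitely many $F_\ell$ have the form (3.3). Here $|\alpha_\ell|$ is 0 or the norm of a vector $A^kw$ from a tail of $A$, and likewise for $|\beta_\ell|$ and $B$. These norms decay geometrically in $k$. Proposition 2 gives $K^A_\ell\equiv K_\ell^B$.

If $\ell\in\mathcal L(A)$, then near 0 the function $K_\ell^A$ is the logarithm of the characteristic function of a nonempty sum of independent non-Gaussian variables. By the theorems of Marcinkiewicz and Cramér, $K_\ell^A\not\equiv0$. If $\ell\notin\mathcal L(A)$, then $K_\ell^A=0$.

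In a competing model, $\eta$ is an independent summand of $X$, so $\mathbb E|\eta|^\delta<\infty$. If $\eta$ has no Gaussian coordinate, the same argument applies to $B$, and $\mathcal L(B)=\mathcal L(A)$. ∎

## C Proof of Theorem 2 and Corollary 1

**Lemma 2.** *If $f\in\mathcal F$, $f\not\equiv0$ and $f(\gamma\,\cdot)\equiv f$, then $|\gamma|=1$.*

*Proof.* Otherwise we may assume that $|\gamma|<1$. Near 0, $f(t)-f(\gamma t)$ is a polynomial $p(t)$ with $p(0)=0$. Then $f(t)=\sum_{k\geq0}p(\gamma^kt)$ is a polynomial, a contradiction. ∎

Let $V_j$ be the span of the vectors $A^ke_j$, $k\ge0$.

**Lemma 3.** *Under Assumption 2, the following statements hold.*

*(a) For each $m\ge1$, $A$ is a polynomial in $A^m$. For $j\in J$, the lines $[A^ke_j]$, $k\in\mathbb Z$, are distinct.*

*(b) If a complex matrix $M$ satisfies $MA^ke_j=0$ for infinitely many $k\ge0$, then $M=0$ on $V_j$.*

*(c) $\sum_{j\in J}V_j=\mathbb R^d$.*

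*(d) Partition $J$ into nonempty classes, and let $W_1,\dots,W_p$ be the sums of the $V_j$ over these classes. If the $W_i$ have pairwise trivial intersections, then $p=1$.*

*Proof.* (a) A matrix that commutes with a matrix having one-dimensional eigenspaces is a polynomial in it. Hence $A$ and $A^m$ have the same invariant subspaces. If two of the lines coincide, then $e_j$ is an eigenvector of some $A^m$, hence of $A$, and $j$ is a sink.

(b) The sequence $|MA^ke_j|^2$ is a linear recurrence sequence, so it vanishes on a progression $k_0+m\mathbb N$. The corresponding vectors $A^ke_j$ span a subspace invariant under $A^m$, hence under $A$. As $A$ is invertible, this subspace is $V_j$.

(c) Otherwise some complex eigenvector $x$ of $A^\top$, with eigenvalue $\lambda$, annihilates the sum. Then $x_j=0$ for $j\in J$, and $\lambda x_i=A_{ii}x_i$ for each sink $i$. By condition (2), at most one sink has $A_{ii}=\lambda$. So $x$ is a multiple of $e_i$ for a sink $i$, which then has no parent other than itself. This node is isolated, contradicting condition (1).

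(d) The $W_i$ are invariant under $A$. Two of them cannot share an eigenvalue, since their complexifications would then share its eigenline. Their sum is therefore direct, and it equals $\mathbb R^d$ by (c).

The axis of a sink is an eigenline, so it lies in some $W_i$. Hence every $e_j$ lies in some $W_i$, and the $W_i$ are coordinate subspaces. No edge joins two of them, so $p=1$. ∎

**Proof of Theorem 2.**

*Step 1: matching the tails.* Fix $j\in J$. By Lemmas 3(a) and 1(c), $A$ has a tail $(w,f)$ in which $w$ is a nonzero multiple of some $A^ke_j$. Theorem 1 gives $f\not\equiv0$. Let $(w_i',f_i')$, $1\le i\le p$, be the tails of $B$.

By Theorem 1, each line $[A^kw]$ belongs to $\mathcal L(B)$, and these lines are distinct. So for every large $k$ there are $i$, $k'\ge1$ and $\gamma\neq0$ such that

$$B^{k'}w_i'=\gamma A^kw,\qquad f\equiv f_i'(\gamma\,\cdot). \tag{C.1}$$

By Lemma 2, $|\gamma|$ depends only on $i$.

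The range of $B$ thus contains $A^kw$ for all large $k$, and so it contains $V_j$. This holds for every $j\in J$, so $B$ is invertible by Lemma 3(c).

*Step 2: a common power.* The next argument is of a type used for intersections of linear orbits [5]. Among any $p+1$ consecutive large values of $k$, two have the same index $i$ in (C.1). Hence, for infinitely many $k$, the vector $x=A^kw$ satisfies

$$B^bx=\pm A^ax\qquad\text{for some }1\le a\le p\text{ and }b\in\mathbb Z.$$

The ratio $|A^ax|/|x|$ lies between two positive constants. Since $\|B^m\|\to0$ as $m\to\infty$, the exponent $b$ is bounded above and below, uniformly in $k$.

So the same $a$, $b$ and sign occur for infinitely many $k$. By Lemma 3(b), $B^b=\pm A^a$ on $V_j$. As both matrices are stable, $b>0$.

Taking suitable even powers, we find a single $b\ge1$ and integers $a_j\ge1$ such that $B^b=A^{a_j}$ on $V_j$ for every $j\in J$. Partition $J$ according to the value of $a_j$. The matrix $A^a-A^{a'}$ is invertible when $a\ne a'$, so Lemma 3(d) applies and all the $a_j$ have the same value $a$.

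By Lemma 3(c), $B^b=A^a$. Thus $B$ commutes with $A^a$, and hence with $A$ by Lemma 3(a). This proves (i).

It also shows that $A$ and $B$ have the same sinks. Indeed, $B$ preserves each eigenline of $A$, and an eigenvector of $B$ is an eigenvector of $A^a$, hence of $A$.

*Step 3: a finite identity.* Since $A$ and $B$ commute, the function

$$K(u)-K(A^\top u)-K(B^\top u)+K(A^\top B^\top u)$$

can be computed either from (2.1) or from (3.1). Equating the two expressions gives, near the origin,

$$\sum_j(\psi_j-\chi_j)(u_j)+\sum_j\chi_j(\langle u,Ae_j\rangle)-\sum_j\psi_j(\langle u,Be_j\rangle)=0. \tag{C.2}$$

By Proposition 2, the terms of (C.2) carried by any one line add up to a polynomial.

The lines $[Ae_j]$ are distinct, and so are the lines $[Be_j]$. For a sink $j$, both are the axis $[e_j]$. For $j\in J$, the line $[Ae_j]$ is not an axis, by condition (3). We now treat the two hypotheses of (ii).

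- If $B$ satisfies condition (3), the lines $[Be_j]$, $j\in J$, are not axes. Since $\psi_j\not\equiv0$, each of them is a line $[Ae_i]$ with $i\in J$.
- If $\eta$ has no Gaussian coordinate, then $\chi_i\not\equiv0$ for all $i$. Each line $[Ae_i]$, $i\in J$, is then a line $[Be_j]$ with $j\in J$.

Both families have $|J|$ elements, so they coincide in either case. Therefore $Be_j=\gamma_jAe_{\pi(j)}$ for a permutation $\pi$ that fixes the sinks. The matrix $P=A^{-1}B$ is monomial and commutes with $A$.

Let $j\in J$. On the line $[Ae_{\pi(j)}]$, (C.2) gives $\chi_{\pi(j)}\equiv\psi_j(\gamma_j\,\cdot)$. No column of $A$ or $B$ lies on the axis $[e_{\pi(j)}]$, so this axis gives $\chi_{\pi(j)}\equiv\psi_{\pi(j)}$. Hence $\psi_{\pi(j)}\equiv\psi_j(\gamma_j\,\cdot)$.

By Lemma 2, the product of the $\gamma_j$ along each cycle of $\pi$ in $J$ is $\pm1$. Some power $P^m$ therefore fixes $e_j$ for every $j\in J$. It commutes with $A$, so $P^m=I$ by Lemma 3(c). This proves (ii).

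*Step 4: the converse.* The elements of $\mathcal G(A)$ are polynomials in $A$, so they commute with each other and form a group. A diagonal matrix that commutes with $A$ is scalar, by condition (1). The homomorphism $P\mapsto\pi$ thus has kernel $\{\pm I\}$, and the group is finite.

The matrix $D=\sum_{P\in\mathcal G(A)}PP^\top$ is diagonal and positive definite, and $PDP^\top=D$ for all $P\in\mathcal G(A)$. So each $D^{-1/2}PD^{1/2}$ is a signed permutation.

Take $\varepsilon_0=D^{1/2}\xi$, where $\xi$ has independent coordinates uniform on $[-1,1]$. Then $P\varepsilon_0$ has the law of $\varepsilon_0$. Hence $AP$ is stable and $\sum_k(AP)^k\varepsilon_k=\sum_kA^kP^k\varepsilon_k$ has the law of $X$. ∎

**Proof of Corollary 1.** The relation $PA=AP$ gives $A_{\pi(j)\pi(j)}=A_{jj}$. So $\pi$ is the identity, and $P=\pm I$ by Step 4. If $P=-I$, then for every $j\in J$ we have $\psi_j(t)\equiv\psi_j(-t)=\overline{\psi_j(t)}$, that is, $\operatorname{Im}\psi_j\equiv0$.

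For the last assertion, consider $\det A$, the entries of $A$ on the edges, the differences $A_{ii}-A_{jj}$ for $i\neq j$, and the discriminants of the characteristic polynomials of the powers $A^k$. These are countably many polynomials in the entries of $A$. None is identically zero on the matrices supported on the graph. For the determinant and the discriminants, it suffices to evaluate at a diagonal matrix with distinct positive entries. The union of their zero sets is therefore Lebesgue-null. ∎

## D Proof of Theorem 3

*Step 1: reduction to one source.* Choose a stable $A\in\mathbb R^G$ and reals $\omega_j^{(r)}$, $r\ge2$, such that the free entries of $A$ and all the $\omega_j^{(r)}$ are algebraically independent over $\mathbb Q$. The polynomials listed in the proof of Corollary 1 have rational coefficients, so $A$ satisfies Assumption 2. For the same reason, $(A^k)_{jj}\ne0$ for all $j$ and $k\ge1$.

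Let $Z_R$ be the set of complex matrices $B$ such that $T_r-B^{\otimes r}T_r$ is diagonal for $2\le r\le R$. These algebraic sets decrease with $R$. By Hilbert's basis theorem, we can fix $R$ such that $Z_r=Z_R$ for all $r\ge R$.

The set $Z_R$ is defined over the field $\Bbbk$ generated by the entries of $A,\omega^{(2)},\dots,\omega^{(R)}$. Its points with entries in the algebraic closure $\bar\Bbbk$ are therefore Zariski dense in it. Let $B$ be such a point.

For $r>R$, the numbers $\omega^{(r)}_1,\dots,\omega_d^{(r)}$ are linearly independent over $\bar\Bbbk$, and the entries of $T_{r,j}$ belong to $\Bbbk$. So each tensor $T_{r,j}-B^{\otimes r}T_{r,j}$ is diagonal. Fix $j\in J$ and put $x_k=A^ke_j$. We have shown that

$$\sum_{k\ge0}\big[x_k^{\otimes r}-(Bx_k)^{\otimes r}\big]\quad\text{is diagonal for every }r>R. \tag{D.1}$$

*Step 2: matching the vectors.* For $y\in\mathbb C^d\setminus\{0\}$, let $m(y)$ be the number of $k\ge0$ with $x_k=y$, minus the number of $k\ge0$ with $Bx_k=y$. Let $y^0$ be a vector with two nonzero coordinates $i\neq i'$.

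Choose a linear form $L$ that takes distinct values at the distinct points among $0$, $y^0$, the $x_k$ and the $Bx_k$. By (D.1), $\sum_ym(y)\,y_iy_{i'}L(y)^{r-2}=0$ for every $r>R$. The function

$$z\mapsto\sum_y\frac{m(y)\,y_iy_{i'}L(y)^{R-1}}{1-zL(y)}$$

is meromorphic on $\mathbb C$, since $x_k\to0$ geometrically, and all its Taylor coefficients at 0 vanish. So it is zero, and its residue at $1/L(y^0)$ gives $m(y^0)=0$.

For $k\ge1$, the vector $x_k$ has a nonzero $j$-th coordinate and is not a multiple of $e_j$, by Lemma 3(a). It is therefore on no axis. We conclude that

$$\{Bx_k:\ k\ge0,\ Bx_k\text{ on no complex axis}\}=\{x_k:\ k\ge1\}. \tag{D.2}$$

*Step 3: identification.* By (D.2), the image under $B$ of the complexification of $V_j$ contains that space. So $B$ restricts to a bijection of it. The $x_k$ lie on distinct lines, so at most $d$ of them are sent to an axis.

For the other values of $k$, we have $Bx_k=x_{k'}$, and $|x_{k'}|/|x_k|$ lies between two positive constants. Since $\|A^m\|\to0$, the difference $k'-k$ is bounded. By Lemma 3(b), $B=A^s$ on $V_j$ for some $s\in\mathbb Z$.

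Now (D.2) forces $s\le1$. It also forces $s\ge0$, because $A^{-1}e_j$ is on no axis, by condition (3), and differs from every $x_k$. So $B=A$ or $B=I$ on each $V_j$, $j\in J$. As $A-I$ is invertible, parts (c) and (d) of Lemma 3 give $B\in\{A,I\}$. By density, $Z_R\subset\{A,I\}$.

*Step 4: genericity.* The tensors $T_r$ are rational functions of the parameters, with rational coefficients. By Chevalley's theorem, the complex parameters $(A,\omega^{(2)},\dots,\omega^{(R)})$ for which these tensors are defined and $Z_R\subset\{A,I\}$ form a set that is constructible over $\mathbb Q$. This set contains a point with algebraically independent coordinates, so it contains a nonempty Zariski open set. We take for $\mathcal N$ the real points of the complement of that open set. Since $I$ is not stable, the theorem follows. ∎

## E Proof of Proposition 3

Let $\mathcal C$ be the contrast $\mathcal C_n$ with $\varphi$ in place of $\hat\varphi_n$. It is continuous on $\Theta$. Applying (2.1) at $u$ and at each $u_je_j$ gives $\mathcal C(A)=0$.

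Suppose that $\mathcal C(B)=0$ for some $B\in\Theta$. The integrand then vanishes on the unit ball, and taking logarithms near the origin shows that $B$ is admissible. Its diagonal is positive, so it satisfies condition (3), and Corollary 1 gives $B=\pm A$. Since $-A\notin\Theta$, the matrix $A$ is the only zero of $\mathcal C$ on $\Theta$.

Almost surely, the empirical measure converges weakly to the stationary law, so $\hat\varphi_n\to\varphi$ uniformly on compact sets. Thus $\mathcal C_n\to\mathcal C$ uniformly on $\Theta$. Every limit point of $\hat A_n$ is then a zero of $\mathcal C$, and $\hat A_n\to A$. The second assertion follows from $\varphi(te_j)=\varphi(tA^\top e_j)\varphi_j(t)$. ∎

## References

[1] A. Chen and P. J. Bickel. Consistent independent component analysis and prewhitening. *IEEE Trans. Signal Process.* 53 (2005).

[2] P. Comon. Independent component analysis, a new concept? *Signal Processing* 36 (1994).

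[3] P. Dettling, R. Homs, C. Améndola, M. Drton and N. R. Hansen. Identifiability in continuous Lyapunov models. *SIAM J. Matrix Anal. Appl.* 44 (2023).

[4] J. Eriksson and V. Koivunen. Identifiability, separability, and uniqueness of linear ICA models. *IEEE Signal Process. Lett.* 11 (2004).

[5] D. Ghioca and K. Nguyen. The orbit intersection problem for linear spaces and semiabelian varieties. *Math. Res. Lett.* 24 (2017).

[6] M. Gong, K. Zhang, B. Schölkopf, D. Tao and P. Geiger. Discovering temporal causal relations from subsampled data. *Proc. ICML* (2015).

[7] V. H. Hoang, T. M. Pham Ngoc, V. Rivoirard and V. C. Tran. Nonparametric estimation of the fragmentation kernel based on a PDE stationary distribution approximation. arXiv:1710.09172.

[8] A. M. Kagan, Yu. V. Linnik and C. R. Rao. *Characterization Problems in Mathematical Statistics.* Wiley, 1973.

[9] C. Lech. A note on recurring series. *Ark. Mat.* 2 (1953).

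[10] B. F. Logan and L. A. Shepp. Optimal reconstruction of a function from its projections. *Duke Math. J.* 42 (1975).

[11] Q. Luo and E. Robeva. Structural identifiability in non-Gaussian graphical discrete Lyapunov models. arXiv:2610.25935.

[12] M. H. Neumann. On the effect of estimating the error density in nonparametric deconvolution. *J. Nonparametr. Stat.* 7 (1997).

[13] P. P. Petrushev. Approximation by ridge functions and neural networks. *SIAM J. Math. Anal.* 30 (1998).

[14] B. Ramachandran. *Advanced Theory of Characteristic Functions.* Statistical Publishing Society, Calcutta, 1967.

[15] C. O. Recke and N. R. Hansen. Identifiability and estimation in continuous Lyapunov models. arXiv:2603.17142.

[16] C. O. Recke, S. Lumpp, N. Kushnerchuk, J. Oldekop, J. Li, J. I. Coons and E. Robeva. Identifiability in graphical discrete Lyapunov models. arXiv:2601.21818.

[17] G. Varando and N. R. Hansen. Graphical continuous Lyapunov models. *Proc. UAI* (2020).

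[18] W. C. Young, K. Y. Yeung and A. E. Raftery. Identifying dynamical time series model parameters from equilibrium samples, with application to gene regulatory networks. *Statistical Modelling* 19 (2019).
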